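\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\scp}{\mathrel{\searrow\!\!\!\!\searrow}}
\newcommand{\nerve}{\mathcal{N}}
\newcommand{\del}{\smallsetminus}

\begin{document}

\title{Minimal retracts, cores and strong collapses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barmak and Minian that the core of a finite simplicial complex is unique up to isomorphism and classifies its strong homotopy type. The proof rests on one lemma: deleting a dominated vertex does not change which minimal complexes are retracts. It needs neither homotopies of maps nor a confluence argument, and it identifies the core as the largest minimal retract. We also shorten the reduction of the Evasiveness conjecture to minimal complexes.
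\end{abstract}

\maketitle

\section{Introduction}

The outcome of a sequence of collapses, in the sense of Whitehead \cite{Whi}, can depend heavily on the choices made along the way. \textit{Strong collapses}, which delete vertices whose links are cones, do not have this defect. The central theorem of Barmak and Minian \cite[Theorem 2.11]{BM} states that the complex left when no such vertex remains, the \textit{core}, is well defined up to isomorphism and is a complete invariant of the strong homotopy type. The same moves had been considered by Civan and Yal\c{c}\i n \cite{CY} under the name of LC-reductions, and Matou\v{s}ek \cite{Mat} had proved the uniqueness statement in that language. The purpose of this note is to give a simpler proof of the whole theorem.

The earlier proofs that we know are of two kinds. The first goes back to Stong's work on finite spaces \cite{Sto} and is the one followed in \cite{BM}. One introduces contiguity classes of maps and the associated equivalences, checks that they compose, shows that a strong collapse is an equivalence, and proves that an equivalence between minimal complexes is an isomorphism. The second is a confluence argument, as in \cite{Mat}. One compares two competing deletions, shows by cases that they either commute or give isomorphic results, and concludes by an induction over pairs of collapsing sequences. For the parallel theorem on graphs, see \cite{HN} and \cite[Proposition 2.3]{FL}.

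In Section \ref{sht} we replace both arguments by an invariant, the collection of minimal retracts of a complex. Its invariance is checked on a single deletion, with no relation between maps other than equality and with no second deletion to compare. Two cores of the same strong homotopy type are then retracts of each other, so they are isomorphic. The complete proof consists of Lemma \ref{key} and Theorem \ref{main}, and it uses only the definitions.

The ingredients have precedents. The last line of the lemma is the observation behind the rigidity of minimal objects in \cite{Sto} and \cite[Proposition 2.7]{BM}. Pushing a domination through a retraction is familiar from the fact that retracts of dismantlable posets and graphs are dismantlable \cite{DPR,NW}. Comparing two objects by mapping each into the other is the usual way to prove uniqueness of cores for graph homomorphisms \cite{HN}. Our contribution is to take the minimal retracts as the invariant, which makes the rest of the machinery unnecessary. We are not aware of an earlier proof along these lines.

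The remaining sections recover the main consequences drawn in \cite{BM} for nerves and for vertex-homogeneous complexes. In particular, we give a short proof that the core of a vertex-homogeneous non-evasive complex inherits both properties. We do not treat the results of \cite{BM} on finite spaces and barycentric subdivisions. No result from the literature is used in our proofs, and statements of \cite{BM} are numbered as in the arXiv version.

\section{Strong homotopy types}\label{sht}

Complexes are finite simplicial complexes, and the empty set counts as a simplex. We write $\sigma\cup w$ for $\sigma\cup\{w\}$. The full subcomplex of $K$ on a set of vertices $S$ is $K[S]$, and $K\del v$ is the full subcomplex on the vertices other than $v$.

\begin{defi}
A vertex $v$ of $K$ is \textit{dominated} by a vertex $w\neq v$ if $\sigma\cup w\in K$ for every simplex $\sigma$ containing $v$, that is, if the link of $v$ is a cone with apex $w$. We write $K\scp L$ if $L$ is reached from $K$ by successively deleting dominated vertices. The classes of the equivalence relation generated by $\scp$ are the \textit{strong homotopy types}. A complex without dominated vertices is \textit{minimal}, and a minimal complex $K_0$ with $K\scp K_0$ is a \textit{core} of $K$.
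\end{defi}

\begin{defi}
A complex $M$ is a \textit{retract} of $K$ if there are simplicial maps $i:M\to K$ and $r:K\to M$ with $ri=1_M$.
\end{defi}

\begin{lemma}\label{key}
If $v$ is dominated in $K$, then $K$ and $K\del v$ have the same minimal retracts.
\end{lemma}

\begin{proof}
Let $w$ dominate $v$, and let $f:K\to K\del v$ send $v$ to $w$ and fix the other vertices. This map is simplicial, since $f(\sigma)\subseteq\sigma\cup w$ when $v\in\sigma$. Hence $K\del v$ is a retract of $K$, and so is every retract of $K\del v$.

Conversely, let $M$ be a minimal retract of $K$, with maps $i$ and $r$. It suffices to show that $rfi=1_M$. Only a vertex $x$ with $i(x)=v$ needs checking, and there $rfi(x)=r(w)$. For every simplex $\sigma$ of $M$ containing $x$, the set $i(\sigma)\cup w$ is a simplex of $K$, so its image $\sigma\cup r(w)$ is a simplex of $M$. As $x$ is not dominated, $r(w)=x$.
\end{proof}

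\begin{theorem}[Barmak--Minian]\label{main}
Cores exist, and any two cores of a complex are isomorphic. More generally, if $K_0$ is a core of $K$ and $L_0$ is a core of $L$, then $K$ and $L$ have the same strong homotopy type exactly when $K_0\cong L_0$.
\end{theorem}

\begin{proof}
Deleting dominated vertices for as long as possible produces a core.

Suppose that $K$ and $L$, and hence $K_0$ and $L_0$, have the same strong homotopy type. Each of $K_0$ and $L_0$ is a minimal retract of itself, so by Lemma \ref{key} it is a retract of the other. They therefore have equally many vertices, and maps $i:K_0\to L_0$ and $r:L_0\to K_0$ with $ri=1$ are mutually inverse isomorphisms. The case $L=K$ gives uniqueness.

For the converse, let $\varphi:K_0\to L_0$ be an isomorphism. By comparing both complexes with a third copy, we may assume that they are disjoint. Let $C$ consist of all subsets of the sets $\sigma\cup\varphi(\sigma)$ with $\sigma\in K_0$. The vertices $x$ and $\varphi(x)$ dominate each other in every full subcomplex of $C$ containing both. Thus $C\scp K_0$ and $C\scp L_0$.
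\end{proof}

The lemma also describes the core without reference to a sequence of deletions.

\begin{coro}\label{largest}
Up to isomorphism, the core of $K$ is the unique minimal retract of $K$ with the largest number of vertices.
\end{coro}

\begin{proof}
By Lemma \ref{key}, the minimal retracts of $K$ are those of a core $K_0$. One of them is $K_0$, and any other either has fewer vertices or is isomorphic to it.
\end{proof}

\begin{example}
Let $K$ have maximal simplices $\{v,w,a\}$, $\{v,w,c\}$, $\{a,b\}$ and $\{b,c\}$. The cycle $vabc$ is a minimal retract. Deleting the dominated vertex $v$ destroys this cycle, and the lemma supplies the copy $wabc$ in its place. The retraction is essential: a cone over a cycle contains the cycle as a minimal full subcomplex, but its core is a point.
\end{example}

Contiguity has played no role so far, but the description of strong homotopy types in those terms \cite[Corollary 2.12]{BM} follows in the same way. Maps $h,h':K\to L$ are \textit{contiguous} if $h(\sigma)\cup h'(\sigma)\in L$ for all $\sigma\in K$. Let $\sim$ be the equivalence relation that this generates.

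\begin{coro}
Complexes $K$ and $L$ have the same strong homotopy type if and only if there are simplicial maps $\varphi:K\to L$ and $\psi:L\to K$ with $\psi\varphi\sim 1_K$ and $\varphi\psi\sim 1_L$.
\end{coro}

\begin{proof}
If $L=K\del v$ with $v$ dominated, take the map $f$ of Lemma \ref{key} and the inclusion. Such pairs of maps can be composed, since composing with a simplicial map on either side preserves contiguity. This proves one implication.

Now suppose that $\varphi$ and $\psi$ exist, and let $M$ be a minimal retract of $K$, with maps $i$ and $r$. Let $h,h':K\to K$ be contiguous, with $rhi=1_M$. Whenever $x\in\sigma\in M$, the simplex $r\bigl(hi(\sigma)\cup h'i(\sigma)\bigr)$ contains $\sigma\cup rh'i(x)$. Since $M$ is minimal, $rh'i=1_M$. Passing from $1_K$ to $\psi\varphi$ by contiguous steps gives $r\psi\varphi i=1_M$, so $M$ is a retract of $L$. By symmetry, $K$ and $L$ have the same minimal retracts. Corollary \ref{largest} and Theorem \ref{main} finish the proof.
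\end{proof}

\section{Nerves}\label{nerves}

The \textit{nerve} $\nerve(K)$ has a vertex for each maximal simplex of $K$, and a family of these spans a simplex when it has a common vertex (see \cite{Gru}). This section condenses the argument of \cite[Section 3]{BM}, which is needed below.

Let $F(v)$ be the set of maximal simplices of $K$ containing $v$. A non-empty set of vertices $\sigma$ is a simplex if and only if $\bigcap_{v\in\sigma}F(v)\neq\emptyset$, and a vertex $w\ne v$ dominates $v$ if and only if $F(v)\subseteq F(w)$. Choose a set of vertices $S$ such that $s\mapsto F(s)$ is a bijection from $S$ onto the inclusion-maximal sets of the form $F(v)$. No vertex of $S$ is dominated in $K$ by another vertex of $S$.

\begin{prop}\label{nerve}
We have $K\scp K[S]\cong\nerve^2(K)$. For all large $n$, the complex $\nerve^{2n}(K)$ is isomorphic to the core of $K$.
\end{prop}

\begin{proof}
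Each vertex outside $S$ is dominated by a vertex of $S$, so these vertices can be deleted in turn. The simplices of $\nerve(K)$ are the subsets of the sets $F(v)$, so the vertices of $\nerve^2(K)$ are the sets $F(s)$ with $s\in S$. A family of them has a common element exactly when the corresponding vertices $s$ span a simplex of $K$. Hence $K[S]\cong\nerve^2(K)$. Finally, $K[S]=K$ if and only if $K$ is minimal, so iterating the construction ends at a core.
\end{proof}

\section{Vertex-homogeneous complexes}

A complex is \textit{vertex-homogeneous} if its automorphisms act transitively on its vertices. Call a complex \textit{$(-1)$-collapsible} if it is a cone, that is, if it has a vertex $a$ such that $\sigma\cup a$ is a simplex for every simplex $\sigma$. For $n\ge0$, a complex $K$ is \textit{$n$-collapsible} if it is a point, or if it has a vertex $x$ such that the link $lk_K(x)$ is $(n-1)$-collapsible and $K\del x$ is $n$-collapsible. It is \textit{non-evasive} if it is $n$-collapsible for some $n$. The Evasiveness conjecture (see \cite{KSS}) predicts that simplices are the only complexes which are both vertex-homogeneous and non-evasive.

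\begin{defi}
An \textit{inflation map} $p:K\to L$ is a surjection on vertices such that a set of vertices $\sigma$ is a simplex of $K$ if and only if $p(\sigma)$ is a simplex of $L$.
\end{defi}

The next lemma is \cite[Theorem 6.12]{BM}. The proof there builds a complete deletion order for $L$ and identifies every link along it. It is enough to look at the first vertex.

\begin{lemma}\label{inflation}
If $p:K\to L$ is an inflation map and $K$ is $n$-collapsible, then so is $L$.
\end{lemma}

\begin{proof}
If $K$ is a point, so is $L$. If $K$ is a cone with apex $a$, then $L$ is a cone with apex $p(a)$, which settles $n=-1$. Otherwise, choose $x$ as in the definition of $n$-collapsibility, put $y=p(x)$, and use induction on the number of vertices of $K$, for all $n$ at once.

If $y$ has a preimage other than $x$, then $K\del x\to L$ is an inflation map and we are done. If not, $p$ restricts to inflation maps $K\del x\to L\del y$ and $lk_K(x)\to lk_L(y)$. Then $L\del y$ is $n$-collapsible and $lk_L(y)$ is $(n-1)$-collapsible, as required.
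\end{proof}

The following statement contains Theorem 6.8, Proposition 6.9 and Corollary 6.13 of \cite{BM}. The count with which the proof opens is used for graphs in \cite[Lemma 21]{FJ}.

\begin{theorem}\label{homog}
Let $K$ be vertex-homogeneous, with core $K_0$. Then $K_0$ is vertex-homogeneous, $K_0\cong\nerve^2(K)$, and there is an inflation map $K\to K_0$ with fibres of equal size. If $K$ is $n$-collapsible, so is $K_0$. In particular, if $K$ is non-evasive, so is $K_0$.
\end{theorem}

\begin{proof}
The sets $F(v)$ all have the same cardinality, so all of them are maximal. With $S$ as in Section \ref{nerves}, each vertex $v$ thus has a unique $p(v)\in S$ with $F(p(v))=F(v)$. The criterion for being a simplex shows that $p:K\to K[S]$ is an inflation map.

Suppose that $t$ dominates $s$ in $K[S]$. For every simplex $\sigma$ of $K$ containing $s$, the set $p(\sigma\cup t)=p(\sigma)\cup t$ is a simplex. So $t$ dominates $s$ in $K$, contrary to the choice of $S$. Hence $K[S]$ is minimal. By Proposition \ref{nerve} it is a core isomorphic to $\nerve^2(K)$, and by Theorem \ref{main} we may assume that $K_0=K[S]$.

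Every automorphism $g$ of $K$ permutes the fibres of $p$, so these have equal size. Moreover, $pg$ restricts to a simplicial permutation of $S$, which by finiteness is an automorphism of $K_0$. For $s,t\in S$, it sends $s$ to $t$ whenever $g$ does. Thus $K_0$ is vertex-homogeneous. The remaining assertions follow from Lemma \ref{inflation}.
\end{proof}

\begin{coro}
A vertex-homogeneous complex whose core is a point is a simplex. The Evasiveness conjecture holds if and only if it holds for minimal complexes.
\end{coro}

\begin{proof}
A complex with an inflation map onto a point is a simplex, which gives the first assertion. Now let $K$ be vertex-homogeneous and non-evasive. By Theorem \ref{homog}, its core has both properties. If the conjecture holds for minimal complexes, this core is a simplex without dominated vertices, hence a point. Therefore $K$ is a simplex.
\end{proof}

\end{document}
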